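# Spectral characterizations of distance-regular graphs of negative type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graphs that are cospectral with a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$, where $d\ge3$. We show that every such graph is distance-regular if $b\le -r_0$, where $r_0$ is an absolute constant, and also if $b<-1$ and $a_1=0$. Consequently, the Hermitian forms graphs over $GF(4)$ and over all sufficiently large fields are determined by their spectrum, in every diameter $d\ge 3$. We also give two quasi-spectral characterizations without restrictions on the size of $b$. A cospectral graph is distance-regular if it is $2$-walk-regular, and for $b<-1$ it suffices that it is edge-regular.

*Mathematics Subject Classifications:* 05E30, 05C50.

## 1 Introduction

Hoffman [10] found a graph that has the spectrum of the $4$-cube but is not distance-regular. Since then it has been a basic problem to decide for which distance-regular graphs such a cospectral mate exists; see the survey by Van Dam, Koolen, and Tanaka [9, §10]. The main general criteria that exclude one are collected in the next theorem. Parts (i) and (iii), in this form, are due to Abiad, Van Dam, and Fiol [1], part (ii) to Van Dam and Haemers [7], and part (iv) to Dalfó, Van Dam, Fiol, Garriga, and Gorissen [5].

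**Theorem 1.1.** *A connected regular graph with $d+1$ distinct eigenvalues and girth $g$ is distance-regular in each of the following cases:*

(i) *$g\ge 2d-1$, or $g\ge 2d-2$ and the graph is bipartite;*

(ii) *the odd-girth is $2d+1$;*

(iii) *the preintersection numbers satisfy $\gamma_1=\cdots=\gamma_{d-1}=1$;*

(iv) *the graph is $(d-1)$-partially distance-regular.*

All these hypotheses concern the structure up to a distance close to $d$. In particular, the spectral conditions (i)–(iii) do not apply to the classical families of large diameter, which have many short cycles. For some of these families, including the Johnson and Grassmann graphs, there are in fact cospectral graphs that are not distance-regular [8]. On the positive side, the Hamming graphs $H(3,q)$ with $q\ge36$ are determined by their spectrum [2]. The published examples of unbounded diameter that we know of are the polygons, the Odd graphs, and the folded cubes of odd dimension [11].

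Here we give criteria whose hypotheses do not grow with the diameter. Recall that a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$ is of *negative type* if $b<-1$. The Hermitian forms graphs and the dual polar graphs ${}^2A_{2d-1}(r)$ are examples; see Weng [17].

**Theorem 1.2.** *There is an absolute constant $r_0$ with the following property. Let $\Gamma$ be a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$, where $d\ge3$, and let $G$ be cospectral with $\Gamma$. Then $G$ is distance-regular, with the same intersection numbers as $\Gamma$, in each of the following cases:*

(i) *$b\le -r_0$;*

(ii) *$b<-1$ and $a_1=0$;*

(iii) *$b<-1$ and $G$ is edge-regular;*

(iv) *$G$ is $2$-walk-regular.*

In cases (i) and (ii) only the spectrum of $G$ is prescribed. They imply that the Hermitian forms graph of any diameter $d\geq 3$ over $GF(r^2)$ is determined by its spectrum if $r=2$ or $r\ge r_0$ (Corollary 4.8). The case $d=3$, $r=2$, which is the coset graph of the doubly truncated binary Golay code, was obtained by Van Dam and Haemers [6]. The constant $r_0$ is effective, but we have not computed it. For $3\le r<r_0$ we characterize the Hermitian forms graphs only among the edge-regular graphs.

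Our main tool is the entrywise square of a spectral idempotent. This is the idea behind the Krein conditions, and behind the light tails of Jurišić, Terwilliger, and Žitnik [14], which Koolen and Qiao [15] used to study Hermitian dual polar graphs. Related positivity arguments for graphs that need not be distance-regular occur in Cámara, Van Dam, Koolen, and Park [4] and in Ihringer [12]. The main difficulty here is that the spectrum gives the number of triangles, but not their distribution over the edges. Proposition 4.6 controls this distribution.

Section 2 fixes notation and states the results that we quote. Section 3 contains estimates for graphs of negative type and an identity for their cospectral mates. The characterizations are proved in Section 4.

## 2 Preliminaries

For background we refer to [3, 9]. For real matrices of the same size, $M\circ N$ is the entrywise product and $\langle M,N\rangle=\operatorname{tr}MN^{\top}$. Thus $\langle L,M\circ N\rangle$ is symmetric in $L,M,N$. By Schur's theorem, an entrywise product of positive semidefinite matrices is positive semidefinite. The Frobenius and operator norms are denoted by $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$.

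An *arc* is an ordered pair of adjacent vertices. A regular graph is *edge-regular* if all edges lie in the same number of triangles. A connected graph is *$t$-walk-regular* if, for vertices at distance at most $t$, the number of walks of any given length between them depends only on their distance.

Put $[i]=1+b+\cdots+b^{i-1}$. A distance-regular graph of diameter $d$ has *classical parameters* $(d,b,\alpha,\beta)$ if
$$b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]).$$
For a prime power $r$, the *Hermitian forms graph* $\mathrm{Her}(d,r)$ has as vertices the $d\times d$ Hermitian matrices over $GF(r^2)$, two being adjacent if their difference has rank one. It has classical parameters $(d,-r,-r-1,-(-r)^d-1)$, and $a_1=r-2$ [3, §9.5].

**Theorem 2.1.** *Let $\Gamma$ have classical parameters $(d,b,\alpha,\beta)$ with $d\ge3$.*

(i) [3, Prop. 6.2.1 and Cor. 8.4.2] *The number $b$ is an integer different from $0$ and $-1$. The eigenvalues of $\Gamma$ are $\theta_i=b_i/b^i-[i]$ for $i=0,\dots,d$, and $\Gamma$ is $Q$-polynomial for this ordering.*

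(ii) (Terwilliger [16]) *If $b<-1$, then $\Gamma$ is kite-free. In particular, the neighbourhood of each vertex is a disjoint union of cliques of size $a_1+1$.*

(iii) (Ivanov and Shpectorov [13], Terwilliger [16]) *If $\Gamma$ has the intersection numbers of $\mathrm{Her}(d,r)$, then it is isomorphic to $\mathrm{Her}(d,r)$.*

From now on, $\Gamma$ is as in Theorem 2.1, with $n$ vertices and valency $k$, and $G$ is a graph on a vertex set $V$ that is cospectral with $\Gamma$. Then $G$ is connected and $k$-regular, and it has as many triangles as $\Gamma$.

Let $A$ be the adjacency matrix of $G$, and let $E_i$ be the orthogonal projection onto the eigenspace of $\theta_i$, which has dimension $m_i$. We abbreviate
$$a=a_1,\qquad \tau=\theta_1,\qquad \theta=\theta_2,\qquad m=m_1,\qquad X=\frac nm E_1 .$$
So $X$ is positive semidefinite, $\operatorname{tr}X=n$, $AX=\tau X$, and $X^2=\frac nmX$.

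The corresponding matrices of $\Gamma$ are written $\hat A,\hat E_i,\hat X$. For vertices $u,v$ at distance $i$ in $\Gamma$, the entry $\hat X_{uv}$ is the cosine $\omega_i$ of $\tau$. Writing $\omega=\omega_1$, we have
$$\omega_0=1,\qquad \omega=\tau/k,\qquad k\omega^2=1+a\omega+b_1\omega_2. \tag{1}$$
The $Q$-polynomial property implies that the $\omega_i$ are distinct and that $\langle \hat E_i,\hat X\circ\hat E_j\rangle=0$ if $|i-j|>1$.

In $G$, we measure the deviation of $X$ from the cosines by
$$h_u=X_{uu}-1,\qquad \varepsilon_{uv}=X_{uv}-\omega\quad(u\sim v),\qquad f_{uv}=X_{uv}-\omega_2\quad(\operatorname{dist}(u,v)=2).$$
The number of common neighbours of $u$ and $v$ is denoted by $\lambda_{uv}$ if $u\sim v$, and by $\mu_{uv}$ if $\operatorname{dist}(u,v)=2$. Sums such as $\sum\lambda\varepsilon$ and $\sum\mu f^2$ run over all ordered pairs on which the terms are defined. For a function on vertices or arcs, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_1$ is the sum of the absolute values.

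**Lemma 2.2.** (i) *We have $\sum\lambda=nka$, $\sum_uh_u=0$, and $\sum_{v\sim u}\varepsilon_{uv}=\tau h_u$ for every $u$. Hence $\sum\varepsilon=0$.*

(ii) *If $G$ is edge-regular, then $\sum_v\mu_{uv}=kb_1$ and $\sum_v\mu_{uv}f_{uv}=kb_1\omega_2h_u$ for every $u$.*

*Proof.* For (i), count triangles, and use $\operatorname{tr}X=n$ and $(AX)_{uu}=\tau X_{uu}$.

In (ii) we have $\lambda=a$ on all arcs, which gives the first formula. The equation $(A^2X)_{uu}=\tau^2X_{uu}$ and (1) give
$$\sum_v\mu_{uv}X_{uv}=(\tau^2-k-a\tau)X_{uu}=kb_1\omega_2X_{uu},$$
and the second formula follows. ∎

## 3 Eigenvalues and cosines for negative type

In this section $b=-r$ with $r\ge2$. We put
$$\kappa=k/r,\qquad \eta=\omega_2-\omega,\qquad \zeta=k\omega^2-\theta,\qquad \sigma=-\theta-\tau .$$

**Lemma 3.1.** *Let $N=[d]$. Then:*

(i) *$a\le r-1$, $\ \kappa\le-\tau\le\kappa+1$, and $m\ge ka/(a+1)$;*

(ii) *$b_1\ge|N|(|N|-1)\geq r^2$;*

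(iii) *$\theta_1<\theta_3<\cdots<0<\cdots<\theta_4<\theta_2<\theta_0$;*

(iv) *$\sigma>0$.*

*Proof.* Since $[j]=(1-b^j)/(r+1)$, Theorem 2.1(i) gives
$$(-1)^j\theta_j=b_j/r^j+|[j]|>0. \tag{2}$$

(i) By Theorem 2.1(ii), $\Gamma$ has a clique of size $a+2$. The corresponding principal submatrix of $\hat X$ is positive semidefinite, so $(a+1)|\tau|\le k$. As $-\tau=b_1/r+1$ and $k=b_1+a+1$, this means that $a+1\le r$. The bounds on $\tau$ follow.

Next consider the principal submatrix of $\hat X$ on the neighbourhood of a vertex. On the vectors that sum to zero on each of the $k/(a+1)$ cliques, it acts as multiplication by $1-\omega\neq0$. Its rank is therefore at least $ka/(a+1)$.

(ii) Put $t=-\alpha$. From $c_2=(r-1)(t-1)\ge1$ we get $t\ge r/(r-1)$. From $a=k-b_1-1$ we get $\beta=a+1+t(N-1)$, so
$$b_1=(N-1)(a+1+tN).$$
Since $d\ge3$, we have $|N|\ge r^2-r+1$, and hence $(t-1)|N|>r$. Thus $|a+1+tN|\ge t|N|-r\ge|N|$, and (ii) follows.

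(iii) Expanding $\theta_j=[d-j](\beta+t[j])-[j]$ gives
$$(r+1)^2\theta_j=K_0+K_1b^{-j}+K_2b^j,$$
where $K_0$ does not depend on $j$, $K_2=r+1-t<r$, and
$$K_1=tr^{2d}+b^d\big(t(r-1)-(r+1)(a+1)\big).$$
Both $t(r-1)$ and $(r+1)(a+1)$ lie between $0$ and $t(r^2-1)$. As $r^2\le r^{d-1}$, it follows that $K_1>tr^{2d-1}(r-1)\ge r^{2d}$. So, for $0\le j\le d-2$,
$$(-1)^j(r+1)^2(\theta_j-\theta_{j+2})=(1-r^{-2})(K_1r^{-j}-K_2r^{j+2})>0 .$$
Together with (2), this proves (iii).

(iv) By (2), (ii), and $b_2\le b_1$,
$$\sigma=b_1/r-b_2/r^2-r+2\ge b_1(r-1)/r^2-r+2\ge1. \qquad ∎$$

**Convention.** Whenever $O(\cdot)$ is used, we assume that $a\ge1$ and that $r$ exceeds a sufficiently large absolute constant. All implied constants are absolute. In particular, they do not depend on $r$, $d$, or $G$.

**Lemma 3.2.** *The following estimates hold:*

(i) *$r^4=O(k)$, $\ \theta\le(1+O(1/r))k/r^2$, and $|\theta_j|=O(k/r^2)$ for $j\ge2$;*

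(ii) *$\omega_2=\omega^2+O(1/k)$, and both $-\omega$ and $\eta$ are of the form $(1+O(1/r))/r$;*

(iii) *$m\ge k/2$ and $-r\le\zeta\le2$;*

(iv) *for each vertex $u$ of $G$, the adjacency matrix $A_u$ of the subgraph induced on the neighbours of $u$ satisfies $\|A_u\|_{\rm op}=O(k/r^2)$.*

*Proof.* (i) Lemma 3.1(ii) gives $r^{2d-2}=O(k)$. By (2), $|\theta_j|\le k/r^2+r^{j-1}$ for $j\ge2$. Now use $d\ge3$.

(ii) By (1) and Lemma 3.1(i),
$$b_1(\omega_2-\omega^2)=(\omega-1)\big((a+1)\omega+1\big)=O(1).$$
Moreover, $b_1\ge k-r$ and $-\omega=1/r+O(1/k)$.

(iii) The bound on $m$ follows from Lemma 3.1(i). Since $k\omega^2\ge k/r^2$ and $\theta\le k/r^2+r$, we have $\zeta\ge-r$.

The matrix $\hat W=\hat X\circ\hat X$ is positive semidefinite, with trace $n$ and $\langle\hat E_0,\hat W\rangle=n/m$. As $\theta>0$ is the second largest eigenvalue,
$$nk\omega^2=\langle \hat A,\hat W\rangle\le kn/m+\theta n.$$
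Hence $\zeta\le k/m\le2$.

(iv) In $\Gamma$ we have $n/m=\sum_v\hat X_{uv}^2\ge k\omega^2$, so $k^2/n\le2r^2=O(k/r^2)$. A unit vector $z$ supported on $k$ vertices of $G$ satisfies $z^{\top}Az\le\theta+k^2/n$. Finally, $A_u$ is nonnegative and symmetric, so its norm is its largest eigenvalue. ∎

By Lemma 3.1(iii) and Schur's theorem, the quantity
$$S=\sum_{j\ge3}(\theta-\theta_j)(\theta_j-\tau)\,\langle E_j,X\circ X\rangle$$
is a sum of nonnegative terms. The following identity holds for every $r\ge2$.

**Lemma 3.3.** *We have*
$$S+(k+\theta\tau)\|h\|^2+\sum(\sigma+\lambda)\varepsilon^2+\sum\mu f^2=2\eta\sum\lambda\varepsilon. \tag{3}$$

*Proof.* Let $P(x)=(x-\theta)(x-\tau)=x^2+\sigma x+\theta\tau$. Since $\langle E_0,X\circ X\rangle=n/m$,
$$\langle P(A),X\circ X\rangle=P(k)\,n/m-S. \tag{4}$$
Also $\langle P(A),X\rangle=0$ and $\langle P(A),J\rangle=nP(k)$, where $J$ is the all-ones matrix. Evaluating $\sum_{u,v}P(A)_{uv}(X_{uv}-\omega_2)^2$ both entry by entry and by these formulas gives
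$$(k+\theta\tau)\sum_u(1-\omega_2+h_u)^2+\sum(\sigma+\lambda)(\varepsilon-\eta)^2+\sum\mu f^2=nP(k)\Big(\frac1m+\omega_2^2\Big)-S .$$
The same equation holds for $\Gamma$. There $h,\varepsilon,f$ vanish and $\lambda=a$, while $S=0$ by the $Q$-polynomial property. Subtract the two equations and use Lemma 2.2(i). ∎

## 4 New spectral and quasi-spectral characterizations

### 4.1 Distance-regularity from distance two

In this subsection $b$ may have either sign.

**Proposition 4.1.** *If $G$ is edge-regular and $h$, $\varepsilon$, and $f$ vanish, then $G$ is distance-regular with the same intersection numbers as $\Gamma$.*

*Proof.* The hypothesis gives
$$X\circ I=I,\qquad X\circ A=\omega A,\qquad X\circ A^2=\omega_2A^2+a(\omega-\omega_2)A+k(1-\omega_2)I,$$
and the same equations hold in $\Gamma$. So for each polynomial $p$ of degree at most two there is a polynomial $p^*$ such that
$$X\circ p(A)=p^*(A)\quad\text{and}\quad \hat X\circ p(\hat A)=p^*(\hat A). \tag{5}$$

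Let $w_{ij}=\langle E_i,X\circ E_j\rangle$, and define $\hat w_{ij}$ likewise. These numbers are nonnegative and symmetric in $i,j$. By (5),
$$\sum_ip(\theta_i)w_{ij}=m_jp^*(\theta_j)=\sum_ip(\theta_i)\hat w_{ij}\qquad(\deg p\le2). \tag{6}$$

We show by induction on $j$ that $w_{ij}=\hat w_{ij}$ for all $i$. For $j=0$ this follows from $X\circ E_0=E_1/m$. Let $j\ge1$. By symmetry and induction, $w_{ij}=\hat w_{ij}$ for $i<j$. If $j=d$, then (6) with $p=1$ completes the step.

If $j<d$, take $p(x)=(x-\theta_j)(x-\theta_{j+1})$. As $\hat w_{ij}=0$ for $i\ge j+2$, equation (6) becomes
$$\sum_{i\ge j+2}p(\theta_i)w_{ij}=0 .$$
If $b\ge1$, then the $\theta_i$ are decreasing, so all $p(\theta_i)$ in this sum are positive. If $b<-1$, they are all negative by Lemma 3.1(iii). In either case $w_{ij}=0$ for $i\ge j+2$. The two remaining entries $w_{jj}$ and $w_{j+1,j}$ are then determined by (6) with $p=1$ and $p=x$. This completes the induction.

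Since $X\circ E_j$ is positive semidefinite, it follows that $E_i(X\circ E_j)=0$ whenever $|i-j|>1$. If $|i-j|\le1$, choose $p$ of degree at most two with $p(\theta_j)=1$ and $p(\theta_l)=0$ for the other indices $l$ with $|i-l|\le1$. Then
$$E_i(X\circ E_j)=E_i\big(X\circ p(A)\big)=p^*(\theta_i)E_i .$$
Thus $X\circ E_j$ is a linear combination of the $E_i$, with the same coefficients as in $\Gamma$.

Consequently, the algebra isomorphism $\iota:\mathbb R[\hat A]\to\mathbb R[A]$ with $\iota(\hat A)=A$ satisfies $\iota(J)=J$ and $\iota(\hat X\circ M)=X\circ\iota(M)$. It therefore maps each entrywise polynomial in $\hat X$ to the same entrywise polynomial in $X$. Applied to $\prod_i(x-\omega_i)$, this shows that every entry of $X$ is one of the $\omega_i$. Applied to the Lagrange polynomials of the $\omega_i$, it shows that the distance matrices of $\Gamma$ are mapped to $01$-matrices $B_0,\dots,B_d$ with sum $J$.

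The matrices $B_0,\dots,B_i$ span the same space as $I,A,\dots,A^i$. So their supports partition the set of pairs at distance at most $i$ in $G$, and hence $B_i$ is the distance-$i$ matrix of $G$. Applying $\iota$ to the three-term recurrence for the distance matrices of $\Gamma$ finishes the proof. ∎

**Theorem 4.2.** *If $G$ is $2$-walk-regular, then it is distance-regular with the same intersection numbers as $\Gamma$.*

*Proof.* Both $A^2$ and $X$ are polynomials in $A$, so the functions $\lambda,h,\varepsilon,f$ are constant. By Lemma 2.2, the last three vanish, and Proposition 4.1 applies. ∎

This result is best possible, in the sense that $1$-walk-regularity does not suffice. The Hoffman graph [10] is cospectral with the $4$-cube, which has classical parameters $(4,1,0,1)$. In the Hoffman graph, $A^3-4A$ is a multiple of the adjacency matrix of the complete bipartite graph on the two colour classes. Hence it is $1$-walk-regular, although it is not distance-regular.

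### 4.2 Distance-regularity from edge-regularity

For negative type, the vanishing of $h$, $\varepsilon$, and $f$ need not be assumed.

**Theorem 4.3.** *If $b<-1$ and $G$ is edge-regular, then $G$ is distance-regular with the same intersection numbers as $\Gamma$. In particular, this holds for every graph cospectral with $\Gamma$ if $b<-1$ and $a_1=0$.*

*Proof.* Since $\lambda=a$ and $\sum\varepsilon=0$, identity (3) becomes
$$S+(k+\theta\tau)\|h\|^2+(\sigma+a)\|\varepsilon\|^2+\sum\mu f^2=0. \tag{7}$$
Lemma 2.2 and the Cauchy–Schwarz inequality at each vertex give
$$\|\varepsilon\|^2\ge k\omega^2\|h\|^2,\qquad \sum\mu f^2\ge kb_1\omega_2^2\|h\|^2 .$$
Moreover, equation (4) for $\Gamma$ reads
$$k+\theta\tau+(\sigma+a)k\omega^2+kb_1\omega_2^2=P(k)/m>0 .$$
As $\sigma>0$, the left side of (7) is at least $P(k)\|h\|^2/m$, and so $h=0$. The remaining terms in (7) are nonnegative, so $\varepsilon$ and $f$ vanish as well. Now apply Proposition 4.1.

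If $a_1=0$, then $G$ has no triangles, and so it is edge-regular. ∎

### 4.3 Distance-regularity from the spectrum

We now remove the assumption of edge-regularity when $r=-b$ is large. The convention before Lemma 3.2 is in force. Define the *defect* of $G$ by
$$Z=S+\kappa\|\varepsilon\|^2+\sum\lambda\varepsilon^2+\sum\mu f^2 .$$
We first bound $Z$ by the correlation between $\lambda$ and $\varepsilon$. Then we bound the variation of $\lambda$ by $Z$. For large $r$, the two bounds force $Z=0$.

**Lemma 4.4.** *We have $\|\varepsilon\|^2\le rZ/k$, $\ \|h\|^2=O(r^3Z/k^2)$, and $Z\le6\eta\sum\lambda\varepsilon$.*

*Proof.* The first bound is clear. By Lemma 2.2(i) and the symmetry of $\varepsilon$,
$$\tau\|h\|^2=\sum_{\text{arcs}}\varepsilon_{uv}\,\frac{h_u+h_v}2 .$$
Since $h$ sums to zero, $\sum_{\text{arcs}}\big(\frac{h_u+h_v}2\big)^2\le\frac{k+\theta}2\|h\|^2$. So the Cauchy–Schwarz inequality gives
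$$\|h\|^2\le\frac{k+\theta}{2\tau^2}\|\varepsilon\|^2,$$
which implies the second bound. By Lemmas 3.1(i) and 3.2(i), it also implies that
$$\sigma\|\varepsilon\|^2+(k+\theta\tau)\|h\|^2\ge\Big(\sigma-\frac{\theta(k+\theta)}{2|\tau|}\Big)\|\varepsilon\|^2\ge\Big(\frac12-O(1/r)\Big)\kappa\|\varepsilon\|^2 .$$
Hence the left side of (3) is at least $Z/3$. ∎

Choose vectors $x_u\in\mathbb R^m$ with $x_u^{\top}x_v=X_{uv}$. The average of $x_v$ over the neighbours $v$ of $u$ is $\omega x_u$. We put
$$y_{uv}=x_v-\omega x_u\quad(v\sim u),\qquad C_u=\sum_{v\sim u}y_{uv}y_{uv}^{\top},\qquad \nu=\frac{k-\theta}m .$$
The matrices $C_u$ are positive semidefinite, and $0<\nu\le2$.

**Lemma 4.5.** *There are symmetric matrices $R_u$ and numbers $\rho_u\ge\|R_u\|_F$, for $u\in V$, such that:*

(i) *$\sum_u\rho_u^2=O(Z/r)$;*

(ii) *$\|C_u\|_{\rm op}=O(r+rX_{uu}+\rho_u)$;*

(iii) *for all vertices $u,v$,*
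$$x_v^{\top}C_ux_v=(\nu+\zeta X_{uv})(X_{vv}-X_{uv})+x_u^{\top}(C_v-R_v)x_v+x_v^{\top}R_ux_v .$$

*Proof.* We let $A$ and the $E_j$ act on matrix-valued functions on $V$, so that, for example, $(AF)_u=\sum_{v\sim u}F_v$. Consider the function $\Phi_u=x_ux_u^{\top}$. It satisfies
$$(E_0\Phi)_u=\frac1mI,\qquad \sum_u\|(E_j\Phi)_u\|_F^2=\langle E_j,X\circ X\rangle,\qquad (A\Phi)_u=C_u+k\omega^2\Phi_u .$$
Define
$$T=(\theta-\tau)E_1\Phi,\qquad R=\sum_{j\ge3}(\theta_j-\theta)E_j\Phi,\qquad R'=\frac1\kappa(A-\tau I)R,$$
and let $\rho_u=\|R_u\|_F+\|R'_u\|_F$. The spectral decomposition of $(A-\theta I)\Phi$ gives
$$C_u+\zeta\Phi_u=\nu I-T_u+R_u . \tag{8}$$

(i) For $j\ge3$ we have $0<\theta-\theta_j=O(\kappa/r)$ and $\kappa/2\le\theta_j-\tau\le2\kappa$. So both $(\theta-\theta_j)^2$ and $(\theta-\theta_j)^2(\theta_j-\tau)^2/\kappa^2$ are at most $O(1/r)$ times $(\theta-\theta_j)(\theta_j-\tau)$. By orthogonality of the eigenspaces, $\sum_u\rho_u^2=O(S/r)$.

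(ii) Apply $A-\tau I$ to (8). This annihilates $T$ and gives
$$(\zeta-\tau)C_u+\sum_{v\sim u}C_v=(k-\tau)\nu I-\zeta(k\omega^2-\tau)\Phi_u+\kappa R'_u .$$
All $C_v$ are positive semidefinite, and $\zeta-\tau\ge\kappa/2$. The right side has operator norm $O(\kappa(r+rX_{uu}+\rho_u))$, so (ii) follows.

(iii) Since $(E_1\Phi)_u=\frac mn\sum_zX_{uz}x_zx_z^{\top}$, we have
$$x_v^{\top}T_ux_v=(\theta-\tau)\frac mn\sum_zX_{uz}X_{vz}^2=x_u^{\top}T_vx_v .$$
Evaluate (8) for the vertex $u$ at the pair $(x_v,x_v)$, and (8) for the vertex $v$ at the pair $(x_u,x_v)$. On subtracting, the terms with $T$ cancel, and (iii) remains. ∎

To measure the variation of $\lambda$, we use the function
$$H(y)=\frac{y^2}{\kappa+|y|}.$$

**Proposition 4.6.** *There is a real number $\bar\ell$ with $|\bar\ell|\le\kappa$ such that*
$$\sum_{\text{arcs}}H(\lambda_{uv}-\bar\ell)=O(r^{3/2}Z).$$

*Proof.* Call a function $F$ on a set of arcs *negligible* if $\sum H(F)=O(r^{3/2}Z)$. The function $H(y)$ increases with $|y|$, and $H(y+z)\le4H(y)+4H(z)$. So a function whose absolute value is at most the sum of boundedly many negligible functions is negligible. Since $H(y)\le\min\{y^2/\kappa,|y|\}$, a function $F$ is negligible if
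$$\|F\|^2=O(kr^{1/2}Z)\qquad\text{or}\qquad\|F\|_1=O(r^{3/2}Z). \tag{9}$$

*Step 1: exceptional vertices.* Let $L_1=kr^{-5/2}$ and $L_2=kr^{-11/4}$, and put
$$U_i=\{u\in V:\ |h_u|\le1,\ \rho_u\le L_i\}\qquad(i=1,2).$$
Then $U_2\subseteq U_1$. By Lemmas 4.4 and 4.5(i),
$$|V\setminus U_1|=O(r^4Z/k^2),\qquad |V\setminus U_2|=O(r^{9/2}Z/k^2). \tag{10}$$
As $r^4=O(k)$, we have $r=O(L_2)$. So Lemma 4.5(ii) gives
$$\|C_u\|_{\rm op}=O(L_i)\qquad(u\in U_i). \tag{11}$$
Call an arc $(u,v)$ *good* if $u\in U_1$ and $v\in U_2$. For a good arc, the vectors $x_u,x_v,y_{uv},y_{vu}$ have length $O(1)$.

*Step 2: a formula for $\lambda_{uv}$.* For an arc $(u,v)$ we compute $\sum_{w\sim u}(X_{vw}-\omega_2)^2$ in two ways. The average of $X_{vw}$ over $w\sim u$ is $\omega X_{uv}$, so the sum equals
$$x_v^{\top}C_ux_v+k(\omega X_{uv}-\omega_2)^2 .$$
If instead we split the sum according to the distance between $v$ and $w$, we get
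$$(X_{vv}-\omega_2)^2+\eta^2\lambda_{uv}-2\eta\sum_{w\sim u,\ w\sim v}\varepsilon_{vw}+\varphi_{uv},$$
where
$$\varphi_{uv}=\sum_{w\sim u,\ w\sim v}\varepsilon_{vw}^2+\sum_{w\sim u,\ \operatorname{dist}(v,w)=2}f_{vw}^2 .$$
Note that $\varphi\ge0$ and $\|\varphi\|_1=\sum\lambda\varepsilon^2+\sum\mu f^2\le Z$.

Equate the two expressions and insert Lemma 4.5(iii). Using $X_{uv}=\omega+\varepsilon_{uv}$ and $x_u=\omega x_v+y_{vu}$, we obtain
$$\eta^2\lambda_{uv}+\varphi_{uv}=g_v+s_1+s_2+s_3+s_4+s_5. \tag{12}$$
Here
$$g_v=(\nu+\zeta\omega)(X_{vv}-\omega)+\omega\,x_v^{\top}(C_v-R_v)x_v+k(\omega^2-\omega_2)^2-(X_{vv}-\omega_2)^2$$
depends only on $v$, and the values of $s_1,\dots,s_5$ at $(u,v)$ are
$$\begin{aligned}
s_1&=(\nu+\zeta X_{uv})(X_{vv}-X_{uv})-(\nu+\zeta\omega)(X_{vv}-\omega)+2k\omega(\omega^2-\omega_2)\varepsilon_{uv},\\
s_2&=k\omega^2\varepsilon_{uv}^2,\\
s_3&=2\eta\sum_{w\sim u,\ w\sim v}\varepsilon_{vw},\\
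s_4&=y_{vu}^{\top}(C_v-R_v)x_v,\\
s_5&=x_v^{\top}R_ux_v .
\end{aligned}$$

*Step 3: each $s_i/\eta^2$ is negligible on the good arcs.* In this step the $s_i$ are restricted to the good arcs. Since $\eta^{-2}=O(r^2)$, by (9) it suffices to show for each $i$ that
$$\|s_i\|^2=O(kr^{-7/2}Z)\qquad\text{or}\qquad\|s_i\|_1=O(r^{-1/2}Z).$$

- By Lemma 3.2, $s_1=O(r|\varepsilon_{uv}|)$. So $\|s_1\|^2=O(r^3Z/k)=O(kr^{-5}Z)$.

- We have $\|s_2\|_1\le k\omega^2\|\varepsilon\|^2=O(Z/r)$.

- For fixed $v$, the values of $s_3$ are entries of the vector obtained by applying $2\eta A_v$ to $(\varepsilon_{vw})_{w\sim v}$. By Lemma 3.2(iv),
$$\|s_3\|^2=O(k^2r^{-6})\|\varepsilon\|^2=O(kr^{-5}Z).$$

- For any vector $z$,
$$\sum_{u\sim v}(y_{vu}^{\top}z)^2=z^{\top}C_vz\le\|C_v\|_{\rm op}\|z\|^2. \tag{13}$$
The average of $X_{uv}$ over $u\sim v$ is $\omega X_{vv}$, so
$$x_v^{\top}C_vx_v=\sum_{u\sim v}(X_{uv}-\omega X_{vv})^2\le\sum_{u\sim v}\varepsilon_{uv}^2 .$$
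Hence $\|C_vx_v\|^2\le\|C_v\|_{\rm op}\sum_{u\sim v}\varepsilon_{uv}^2$. Also $\|R_vx_v\|^2\le2\rho_v^2$ for $v\in U_2$. By (11) and (13),
$$\|s_4\|^2=O\Big(L_2^2\|\varepsilon\|^2+L_2\sum_v\rho_v^2\Big)=O(kr^{-15/4}Z).$$

- Fix $u\in U_1$, and write
$$s_5=\omega^2x_u^{\top}R_ux_u+2\omega\,y_{uv}^{\top}R_ux_u+\langle R_u,y_{uv}y_{uv}^{\top}\rangle .$$
We sum the square of each term over the neighbours $v\in U_2$ of $u$. The first term gives $O(kr^{-4}\rho_u^2)$. The second gives $O(L_1r^{-2}\rho_u^2)$, by (13).

  For the third, let $K$ be the Gram matrix of the vectors $y_{uv}$ involved. The Gram matrix of the matrices $y_{uv}y_{uv}^{\top}$ is $K\circ K$. Since $(\|K\|_{\rm op}I-K)\circ K$ is positive semidefinite,
$$\|K\circ K\|_{\rm op}\le\|K\|_{\rm op}\max_vK_{vv}=O(\|C_u\|_{\rm op})=O(L_1).$$
So the third term gives $O(L_1\rho_u^2)$. Summing over $u$, we find $\|s_5\|^2=O(L_1Z/r)=O(kr^{-7/2}Z)$.

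*Step 4: $\lambda_{uv}$ is close to a function of $v$.* Put $\ell_v=g_v/\eta^2$ for $v\in U_2$, and $\ell_v=0$ otherwise. For $v\in U_2$, Lemma 3.2 and (11) give $g_v=O(1+L_2/r)=O(L_2/r)$. Therefore
$$B:=\max_v|\ell_v|=O(kr^{-7/4}).$$
In particular, $2B\le\kappa$.

Let $\psi=\varphi/\eta^2$ and $s=(s_1+\cdots+s_5)/\eta^2$. On the good arcs, $s$ is negligible and (12) reads
$$\lambda_{uv}+\psi_{uv}=\ell_v+s_{uv}.$$
Because $\lambda\ge0$, this implies that $\psi\le B+|s|$, and hence that $0\le\psi\le\min\{\psi,B\}+|s|$. Moreover,
$$\|\min\{\psi,B\}\|^2\le B\|\psi\|_1=O(kr^{1/4}Z).$$
So $\psi$ is negligible on the good arcs, and therefore so is $\lambda_{uv}-\ell_v$.

Now consider the arcs that are not good. Each of them has an end outside $U_2$. For every vertex $u$, Lemma 3.2(iv) gives
$$\sum_{v\sim u}\lambda_{uv}^2=\|A_u\mathbf 1\|^2=O(k^3/r^4).$$
By (10), the sum of $\lambda_{uv}^2$ over these arcs is thus $O(kr^{1/2}Z)$. Furthermore, on such an arc $\ell_v$ can be nonzero only if $u\notin U_1$. So the sum of $\ell_v^2$ over these arcs is at most
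$$kB^2\,|V\setminus U_1|=O(kr^{1/2}Z).$$
By (9), we conclude that $\lambda_{uv}-\ell_v$ is negligible on the set of all arcs.

*Step 5: $\ell$ is close to a constant.* Since $\lambda_{uv}=\lambda_{vu}$, the function $\ell_u-\ell_v$ is negligible. As $|\ell_u-\ell_v|\le\kappa$, we have $(\ell_u-\ell_v)^2\le2\kappa H(\ell_u-\ell_v)$. Let $\bar\ell$ be the average of $\ell$ over $V$, so that $|\bar\ell|\le B\le\kappa$. Because $\theta$ is the second largest eigenvalue of $G$,
$$2(k-\theta)\sum_v(\ell_v-\bar\ell)^2\le\sum_{\text{arcs}}(\ell_u-\ell_v)^2=O(kr^{1/2}Z).$$
Since $2(k-\theta)\ge k$, the function $(u,v)\mapsto\ell_v-\bar\ell$ is negligible by (9). Hence so is $\lambda_{uv}-\bar\ell$. ∎

We can now prove the main result.

**Theorem 4.7.** *There is an absolute constant $r_0$ such that, if $b\le-r_0$, then every graph cospectral with $\Gamma$ is distance-regular with the same intersection numbers as $\Gamma$.*

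*Proof.* By Theorem 4.3 we may assume that $a\ge1$. Take $\bar\ell$ as in Proposition 4.6. Since $\sum\varepsilon=0$, Lemma 4.4 and the Cauchy–Schwarz inequality give
$$Z\le6\eta\sum(\lambda-\bar\ell)\varepsilon\le6\eta\Big(\sum H(\lambda-\bar\ell)\Big)^{1/2}\Big(\sum(\kappa+|\lambda-\bar\ell|)\,\varepsilon^2\Big)^{1/2}.$$
The last sum is at most $2\kappa\|\varepsilon\|^2+\sum\lambda\varepsilon^2\le2Z$. As $\eta=O(1/r)$, Proposition 4.6 yields
$$Z=O(r^{-1/4}Z).$$
The implied constant is absolute, so $Z=0$ once $r$ is at least a suitable absolute constant $r_0$. Proposition 4.6 then shows that $\lambda_{uv}=\bar\ell$ on every arc. Thus $G$ is edge-regular, and Theorem 4.3 applies. ∎

Theorems 4.2, 4.3, and 4.7 together prove Theorem 1.2.

### 4.4 The Hermitian forms graphs

**Corollary 4.8.** *Let $d\ge3$, and let $r$ be a prime power.*

(i) *If $r=2$ or $r\ge r_0$, then $\mathrm{Her}(d,r)$ is determined by its spectrum.*

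(ii) *For every $r$, each edge-regular graph cospectral with $\mathrm{Her}(d,r)$ is isomorphic to it.*

*Proof.* Here $b=-r$ and $a_1=r-2$. By Theorems 4.3 and 4.7, in each case the cospectral graph is distance-regular with the intersection numbers of $\mathrm{Her}(d,r)$. Now apply Theorem 2.1(iii). ∎

It remains open whether (i) holds for the finitely many prime powers $r$ with $3\le r<r_0$. By (ii), any counterexample must contain both an edge in more than $r-2$ triangles and an edge in fewer.
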